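\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bD}{\mathbf D}
\newcommand{\hX}{\widehat X}
\newcommand{\hbX}{\widehat{\mathbf X}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\pvar}{p\text{-}\mathrm{var}}

\begin{document}
\title[Exact rough path asymptotics for physical Brownian motion]{Exact rough path asymptotics for physical Brownian motion in a varying magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz, Gassiat and Lyons showed that a Brownian particle of mass $m$ in a constant magnetic field converges, as an $\alpha$-H\"older rough path, to Brownian motion with a shifted area, at every rate below $1/2-\alpha$. We determine the error exactly, and we allow friction, field, force and noise to depend on the position. For every $\alpha\in(0,1/2)$ the rough path distance is asymptotic to an explicit multiple of $m^{1/2-\alpha}\sqrt{\log(1/m)}$. For every $p>2$ the $p$-variation distance is asymptotic to a multiple of $m^{1/2-1/p}$. We also find the exact order at each level of the signature. Convergence in probability needs only local regularity, non-explosion of the limit and a pointwise spectral condition. Convergence of moments needs more, as we show by an example. For spatially constant fields that grow as $m\to0$, we give a necessary and sufficient condition for renormalised convergence.
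\end{abstract}

\subjclass{Primary 60L20; Secondary 60H10, 60F17}
\keywords{Physical Brownian motion, small mass limit, L\'evy's area, exact rates}
\maketitle

\section{Introduction}

A charged particle of mass $m$, slowed by friction, deflected by a magnetic field and kicked by white noise, obeys
\[
m\ddot x=-M\dot x+\dot W,\qquad M=A-B,
\]
where the symmetric matrix $A$ is the friction and the antisymmetric matrix $B$ gives the Lorentz force. Suppose that the eigenvalues of $M$ have positive real part. Friz, Gassiat and Lyons \cite{FGL} proved that $Mx$ then converges as $m\to0$, in $\alpha$-H\"older rough path metric for $\alpha\in(1/3,1/2)$, to a lift of $W$ whose area in general differs from L\'evy's. Their error bound is $O(m^{\theta})$ in $L^q$ for each $\theta<1/2-\alpha$, and they expected this exponent to be optimal. They also proposed the study of position-dependent coefficients. Zhao, Liu and Wang \cite{ZLW} have since obtained rough path convergence for position-dependent friction. Our aim is to find the exact size of the error.

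We work with the system proposed in \cite{FGL}, with a force and a noise coefficient added:
\begin{equation}\label{sys}
dX=\frac1mQ(X)P\,dt,\qquad dP=-\frac1mM(X)P\,dt+F(X)\,dt+\sigma(X)\,dW .
\end{equation}
Here $X_0=x_0\in\R^d$, $P_0=0\in\R^n$, and $W$ is a standard Brownian motion of any finite dimension. For $Q=I$ these are position and momentum. The process $Mx$ above corresponds to constant $Q=M$, $\sigma=I$, $F=0$. Define the following functions of $x$:
\begin{gather*}
G=QM^{-1},\qquad \Sigma=G\sigma,\qquad C=\int_0^\infty e^{-uM}\sigma\sigma^*e^{-uM^*}du,\qquad \Theta=QCG^*,\\
\widehat F=GF+\Psi C,\qquad\text{where }(\Psi S)^i=\sum_{j,l}\partial_jG^{il}\,(QS)^{jl}\text{ for a matrix }S.
\end{gather*}
The limiting path and its iterated integrals are given by the It\^o equations
\begin{gather}
d\hX=\widehat F(\hX)\,dt+\Sigma(\hX)\,dW,\qquad \hX_0=x_0,\label{lim1}\\
\hbX^k_{s,t}=\int_s^t\hbX^{k-1}_{s,r}\otimes d\hX_r+\int_s^t\hbX^{k-2}_{s,r}\otimes\Theta(\hX_r)\,dr,\label{limk}
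\end{gather}
with $\hbX^0=1$ and $\hbX^{-1}=0$. Since $MC+CM^*=\sigma\sigma^*$, the second level is
\[
\hbX^2_{s,t}=\int_s^t\hX_{s,r}\otimes\circ\, d\hX_r+\frac12\int_s^t\big(G(MC-CM^*)G^*\big)(\hX_r)\,dr ,
\]
which shows the area correction of \cite{FGL}. We write $X_{s,t}=X_t-X_s$, fix $T>0$, and use two hypotheses.

\begin{itemize}
\item[(H)] $Q,M,\sigma,F$ are locally Lipschitz, the eigenvalues of each $M(x)$ have positive real part, $G$ has a locally Lipschitz derivative, and $\hX$ does not explode on $[0,T]$.
\item[(H$'$)] In addition, $Q,M,\sigma,F,DG$ are bounded and Lipschitz, and there is a constant symmetric matrix $H>0$ with $HM(x)+M(x)^*H\ge I$ for all $x$.
\end{itemize}
Such an $H$ exists if $M$ is constant. It also exists if the friction is uniformly positive definite, whatever the field.

Let $S^k(\gamma)_{s,t}$ be the $k$-th iterated integral of a path $\gamma$ of bounded variation. Put $\bX^k=S^k(X)$ and $\Delta^k=\bX^k-\hbX^k$; the dependence on $m$ is suppressed. Tensors carry the Euclidean norm, and on $[0,T]$ we set
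\begin{gather*}
[\Delta]_\beta=\sup_{s<t}\frac{|\Delta_{s,t}|}{(t-s)^\beta},\qquad [\Delta]_{\pvar}=\sup_{t_0<\dots<t_N}\Big(\sum_i|\Delta_{t_i,t_{i+1}}|^p\Big)^{1/p},\\
\rho_\alpha(\bX,\hbX)=\sum_{1\le k\le1/\alpha}[\Delta^k]_{k\alpha},\qquad \rho_{\pvar}(\bX,\hbX)=\sum_{1\le k\le p}[\Delta^k]_{(p/k)\text{-}\mathrm{var}}.
\end{gather*}
These are the usual inhomogeneous rough path metrics. They are taken to be infinite if $X$ explodes on $[0,T]$.

The constants in our results come from the system with unit mass and coefficients frozen at $x$. For a continuous forcing $\gamma$ on $[0,\infty)$, let $z=z^{x,\gamma}$ and $\xi=\xi^{x,\gamma}$ solve
\[
dz=-M(x)z\,du+\sigma(x)\,d\gamma,\qquad d\xi=Q(x)z\,du,\qquad z_0=0,\quad \xi_0=0 .
\]

\begin{theorem}\label{thm:main}
Assume \textup{(H)}. For every $\alpha\in(0,1/2)$ and $p\in(2,\infty)$, as $m\to0$,
\begin{align}
\frac{\rho_\alpha(\bX,\hbX)}{m^{1/2-\alpha}\sqrt{\log(1/m)}}&\longrightarrow\sup_{t\le T}\kappa_\alpha(\hX_t),\label{main1}\\
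\frac{\rho_{\pvar}(\bX,\hbX)}{m^{1/2-1/p}}&\longrightarrow\Big(\int_0^Tv_p(\hX_t)\,dt\Big)^{1/p}\label{main2}
\end{align}
in probability, where
\begin{align*}
\kappa_\alpha^2&=2\sup_{\tau>0}\ \tau^{-2\alpha}\,\lambda_{\max}\Big(G\big(2C-e^{-\tau M}C-Ce^{-\tau M^*}\big)G^*\Big),\\
v_p(x)&=\lim_{R\to\infty}R^{-1}\,\E\,[G(x)z^{x,W}]^p_{\pvar;[0,R]} .
\end{align*}
Both limits are almost surely finite, and they are almost surely positive if $\Sigma(x_0)\neq0$. Under \textup{(H$'$)} the convergence holds in $L^q$ for all $q<\infty$.
\end{theorem}

In the setting of \cite{FGL}, hypothesis (H$'$) holds and the limits are positive numbers. So the exponent $1/2-\alpha$ is optimal, but the bound $O(m^{1/2-\alpha})$ is false.

The metric $\rho_\alpha$ turns out to be dominated by its first level. The next result describes the levels separately. Put
\[
\eta=\sqrt{m\log(1/m)},\qquad \alpha_k=\frac{k-1}{2k},\qquad \cE(x)=\{G(x)C(x)^{1/2}y:|y|^2\le2\}.
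\]
Let $\cK$ be the set of absolutely continuous $\gamma$ with $\gamma_0=0$ and $\int_0^\infty|\dot\gamma|^2\le2$. The error of the frozen system is $\Delta^k(x,\gamma)=S^k(\xi^{x,\gamma})-S^k(\Sigma(x)\gamma)$.

\begin{theorem}\label{thm:levels}
Assume \textup{(H)}, and let $k\ge1$ and $\alpha\in[0,1/2)$. The following hold in probability as $m\to0$.
\begin{enumerate}
\item[(i)] If $\alpha>\alpha_k$, then
\[
\frac{[\Delta^k]_{k\alpha}}{m^{-k\alpha}\eta^k}\longrightarrow\sup_{t\le T}\ \sup_{\gamma\in\cK}\ \sup_{u\ge0,\,\tau>0}\frac{|\Delta^k_{u,u+\tau}(\hX_t,\gamma)|}{\tau^{k\alpha}} .
\]
\item[(ii)] If $\alpha<\alpha_k$ or $\alpha=0$, then
\[
\frac{[\Delta^k]_{k\alpha}}{\eta}\longrightarrow\sup_{s<t\le T}\ \sup_{y\in\cE(\hX_s),\,y'\in\cE(\hX_t)}\frac{|y\otimes\hbX^{k-1}_{s,t}-\hbX^{k-1}_{s,t}\otimes y'|}{(t-s)^{k\alpha}} .
\]
\item[(iii)] If $\alpha=\alpha_k$, the left side in \textup{(i)} is tight, and is at least the right side minus $o(1)$.
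\end{enumerate}
The right sides are almost surely finite, and almost surely positive if $\Sigma(x_0)\ne0$. Under \textup{(H$'$)} the left sides are bounded in every $L^q$, $q<\infty$, so \textup{(i)} and \textup{(ii)} hold in $L^q$.
\end{theorem}

\begin{remark}
The second level, which carries the area anomaly, converges faster than the path. Its error has order $m^{1-2\alpha}\log(1/m)$ for $\alpha\ge1/4$, and order $\sqrt{m\log(1/m)}$ for $\alpha<1/4$. At the single exponent $\alpha=\alpha_k$, $k\ge2$, we obtain the order $\sqrt m\log^{k/2}(1/m)$ but do not identify a limit. This does not affect Theorem \ref{thm:main}.
\end{remark}

\begin{remark}
One might hope that the spectral condition alone gives $L^q$ convergence for bounded smooth coefficients, as it does for constant $M$. Proposition \ref{prop:counter} shows that it does not.
\end{remark}

\begin{example}
In the plane, take $\sigma=I$, $F=0$ and $Q=M=I-\beta J$, where $J$ is the rotation by a right angle. Then $G=I$, $C=I/2$ and
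\[
\kappa_\alpha^2=2\sup_{\tau>0}\tau^{-2\alpha}(1-e^{-\tau}\cos\beta\tau).
\]
For $\beta=0$ and $\alpha\uparrow1/2$, the constant $\kappa_\alpha$ tends to the $\sqrt2$ of L\'evy's modulus of continuity.
\end{example}

We end the introduction with the background of these results. At the level of paths, the limit for position-dependent friction was identified by Hottovy, McDaniel, Volpe and Wehr \cite{HMVW}. Unbounded coefficients are treated in \cite{HHV}, upper bounds on the rate in \cite{BW}, and the spectral condition in \cite{LW}. Li, Xie, Yang and Zhang \cite{LXYZ} recently proved a central limit theorem for $(X_t-\hX_t)/\sqrt m$ at a fixed time. The linear and quadratic correctors used below come from this literature, and the splitting of $X-\hX$ into a slow and a fast part appears in \cite{LXYZ}.

On the rough path side, the closest works are \cite{FGL,ZLW} and the paper of Bruned, Chevyrev and Friz \cite{BCF} on diverging fields, which we sharpen in Proposition \ref{prop:strong}. Expected signatures are studied in \cite{LNZ}. The use of higher levels to obtain better rates for Gaussian rough paths is due to Friz and Riedel \cite{FR}. Lemma \ref{lem:local} follows the classical route to the functional form of L\'evy's modulus, for which see Mueller \cite{Mu}. We know of no earlier lower bound or exact asymptotics for the rough path error, even for constant $M$.

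\section{Proof of theorems \ref{thm:main} and \ref{thm:levels}}

We first prove moment bounds with the correct growth in $q$ and turn them into a modulus of continuity for $\Delta^k$. This gives the upper bounds in H\"older norm. The constants then come from looking at time windows whose length is of order $m$.

Throughout, $m=\eps^2\le1/2$, $Y=P/\eps$ and $T'=T+1$. The norm of $L^q(\PP)$ is $\|\cdot\|_q$. Constants $c$ do not depend on $m$. The symbol $\Xi$ denotes a random variable which is bounded in each $L^q$, $q<\infty$, uniformly in $m$. Both may change from line to line.

We begin by localising. Compose $Q,M,\sigma,F$ with a smooth compactly supported map of $\R^d$ which is the identity on the ball of radius $N$. On the event $\{\sup_{t\le T}|\hX_t|<N-1\}$ this changes neither $\hbX$ nor the claimed limits. Once the theorems are known for the modified system, its solution stays within distance $1$ of its limit with probability tending to one. On the above event it then solves \eqref{sys}. Since $N$ is arbitrary, it suffices to treat the modified system.

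We may therefore assume that $Q,M,\sigma,F,G,DG$ are bounded and Lipschitz, and that $M$ takes values in a compact set of matrices with spectrum in the open right half-plane. Under (H$'$) this is true without modification. It follows that $|e^{-uM(x)}|\le ce^{-\lambda u}$ for some $\lambda>0$. It also follows that the operator $S\mapsto M(x)S+SM(x)^*$ has an inverse which is bounded and Lipschitz in $x$. Hence $C,\Theta,\Psi,\widehat F$ are bounded and Lipschitz.

\begin{lemma}\label{lem:mom}
There is a stopping time $\zeta$, with $\PP(\zeta\le T')\to0$, such that
\[
\|Y_{t\wedge\zeta}\|_q\le c\sqrt q\quad(q\ge2,\ t\le T'),\qquad \sup_{t\le T'}|P_{t\wedge\zeta}|\le\Xi\,\eta .
\]
Under \textup{(H$'$)} one can take $\zeta=\infty$, and the bounds depend on $M$ only through $H$.
\end{lemma}

\begin{proof}
Under (H$'$) use the given $H$. Otherwise put $H(x)=\int_0^\infty e^{-uM(x)^*}e^{-uM(x)}du$. This is bounded, Lipschitz and uniformly positive definite, and $HM+M^*H=I$. The path $H(X_t)$ is absolutely continuous, with derivative bounded by $c_0|P_t|/m$. Let $\zeta$ be the first time at which $|P|=r_0:=1/(2c_0)$.

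Before $\zeta$, the process $\langle Y,HY\rangle$ has drift at most $m^{-1}(c-|Y|^2/4)$, and its quadratic variation grows at rate at most $cm^{-1}|Y|^2$. So for a small $\theta>0$ the process $\Phi=\exp(\theta\langle Y,HY\rangle)$ has drift at most
\[
m^{-1}\theta\Phi\,(c-|Y|^2/8)\le m^{-1}(c_1-\Phi).
\]
Thus $e^{t/m}(\Phi_t-c_1)$ and $\Phi_t+c_1(T'-t)/m$, stopped at $\zeta$, are supermartingales on $[0,T']$. They give
\[
\E[\Phi_t1_{t\le\zeta}]\le c,\qquad \PP\Big(\sup_{t\le T'}|Y_{t\wedge\zeta}|\ge y\Big)\le cm^{-1}e^{-y^2/c}.
\]
The second inequality yields the bound on the supremum, and also $\PP(\zeta\le T')\le ce^{-1/(cm)}$. Together with the first it gives
\[
\PP(|Y_{t\wedge\zeta}|\ge y)\le ce^{-y^2/c}+\PP(\zeta\le T')1_{y\le r_0/\eps}\le ce^{-y^2/c},
\]
and the moment bound follows.
\end{proof}

For the rest of this section $X,P,\hX,\bX,\hbX$ are stopped at $\zeta$, so their differentials carry an unwritten factor $1_{t<\zeta}$. Comparisons with unstopped processes are made on $\{\zeta>T'\}$. This does not affect limits in probability. Under (H$'$) nothing is stopped, so a bound by $\Xi$ upgrades convergence in probability to convergence in every $L^q$.

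In the next formulas, coefficients without an argument are evaluated at $X$. Put
\[
V=GP,\qquad \Gamma=Y\otimes Y-C,\qquad D=X+V-\hX .
\]
Since $X$ has bounded variation, It\^o's formula gives
\begin{align}
d(X+V)&=(\widehat F+\Psi\Gamma)\,dt+\Sigma\,dW,\label{id1}\\
d(P\otimes P)&=-(M\Gamma+\Gamma M^*)\,dt+P\otimes(F\,dt+\sigma\,dW)+(F\,dt+\sigma\,dW)\otimes P.\label{id2}
\end{align}
Also $dX\otimes V=(\Theta+Q\Gamma G^*)\,dt$. Integration by parts therefore gives, for $k\ge2$,
\begin{equation}\label{id3}
\bX^k_{s,t}=-\bX^{k-1}_{s,t}\otimes V_t+\int_s^t\bX^{k-1}_{s,r}\otimes d(X+V)_r+\int_s^t\bX^{k-2}_{s,r}\otimes(\Theta+Q\Gamma G^*)_r\,dr .
\end{equation}
In the tensor algebra, define $\bD_{s,t}=\bX_{s,t}\otimes(1+V_t)-(1+V_s)\otimes\hbX_{s,t}$. Then $\bD^0=0$, $\bD^1_{s,t}=D_{s,t}$ and
\begin{equation}\label{dec}
\Delta^k_{s,t}=V_s\otimes\hbX^{k-1}_{s,t}-\bX^{k-1}_{s,t}\otimes V_t+\bD^k_{s,t}.
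\end{equation}
For $s=t_0<\dots<t_N=t$, Chen's relation gives the telescoping sum
\begin{equation}\label{tel}
\bD_{s,t}=\sum_i\bX_{s,t_i}\otimes\bD_{t_i,t_{i+1}}\otimes\hbX_{t_{i+1},t}.
\end{equation}

Gronwall's lemma on $[0,T]$ loses a factor $e^{cq}$, which would destroy the logarithms we are after. We avoid this by working on intervals of length $O(1/q)$. The error accumulated before time $s$ is absorbed in the weight
\[
w_s=(1+|D_s|/\eps)^{-1},
\]
which is known at time $s$ and so can be moved inside stochastic integrals over $[s,t]$.

\begin{lemma}\label{lem:Lq}
Fix $K\ge1$, $k\ge1$ and a bounded Lipschitz function $g:\R^d\to\R$. Let $q\ge2$ and $0\le s<t\le T'$, and suppose that $h=t-s$ satisfies $qh\le K$. Put $a=\sqrt{qm}$ and $b=\sqrt{qh}$. Then, with $c$ independent of $q,s,t$,
\begin{align}
\|\bX^k_{s,t}\|_q+\|\hbX^k_{s,t}\|_q&\le cb^k,\label{La}\\
\Big\|\int_s^tg(X_r)\,\bX^{k-1}_{s,r}\otimes\Gamma_r\,dr\Big\|_q&\le cab^k,\label{Lb}\\
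\|w_sD_{s,t}\|_q&\le cab,\label{Lc}\\
\|w_s\Delta^k_{s,t}\|_q+\|w_s\bD^k_{s,t}\|_q&\le cab^{k-1}.\label{Ld}
\end{align}
\end{lemma}

\begin{proof}
We treat all $K$ at once. H\"older's inequality may then be used freely, since it only multiplies $q$ and $K$ by a fixed factor. By Lemma \ref{lem:mom},
\[
\|P_r\|_q+\|V_r\|_q\le ca,\qquad \|\dot X_r\|_q\le ca/m,\qquad \|\Gamma_r\|_q\le cq .
\]
By \eqref{bdg}, an It\^o integral over $[s,t]$ costs a factor $cb$. Note also that $h\le b^2\le K$.

\emph{Proof of \eqref{La}.} For $\hbX$, use \eqref{limk} and induction. If $h\le m$, then $\|\bX^k_{s,t}\|_q\le c(ha/m)^k\le cb^k$. If $h>m$, then $a<b$, and \eqref{id1} gives $\|X_{s,t}\|_q\le c(a+qh+b)\le cb$. By induction, the three terms in \eqref{id3} are bounded by $cb^{k-1}a$, $cb^{k-1}(qh+b)$ and $cb^{k-2}qh$.

\emph{Proof of \eqref{Lb}.} If $h\le m$, the trivial bound $cb^{k-1}qh=cb^{k+1}\le cab^k$ suffices. Let $h>m$, and solve \eqref{id2} for $\Gamma\,dt$. Each coordinate of the integral becomes a finite sum of coordinates of
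\[
\int_s^t\varphi_r\,d(P\otimes P)_r\qquad\text{and}\qquad\int_s^t\varphi_r\,P_r\otimes(F\,dr+\sigma\,dW_r).
\]
Here $\varphi_r$ is a coordinate of $\bX^{k-1}_{s,r}$ times a bounded Lipschitz function of $X_r$. It is absolutely continuous, with $\|\varphi_r\|_{2q}\le cb^{k-1}$ and $\|\dot\varphi_r\|_{2q}\le cb^{k-2}a/m$. The second integral is bounded by $cab^{k-1}(h+b)\le cab^k$. Integrating by parts, the first is bounded by
\[
cb^{k-1}a^2+chb^{k-2}a^3/m\le cab^k .
\]

\emph{Proof of \eqref{Lc}.} Let $\psi(r)=\|w_sD_{s,r}\|_q$, which is finite. Since $X-\hX=D-V$ and $w_s|D_s|\le\eps$, we have $\|w_s(X_r-\hX_r)\|_q\le\psi(r)+ca$. Moreover,
\begin{equation}\label{dD}
dD=\big(\widehat F(X)-\widehat F(\hX)\big)dt+\big(\Sigma(X)-\Sigma(\hX)\big)dW+\Psi\Gamma\,dt .
\end{equation}
So \eqref{Lb} and \eqref{bdg} give $\psi(r)^2\le ca^2b^2+cq\int_s^r\psi^2$ on $[s,t]$. As $qh\le K$, Gronwall's lemma proves \eqref{Lc}. In particular $\|w_s(X_r-\hX_r)\|_q\le ca$ on $[s,t]$.

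\emph{Proof of \eqref{Ld}.} We have $\Delta^1_{s,t}=D_{s,t}-V_{s,t}$, which settles $k=1$. For $k\ge2$, subtract \eqref{limk} from \eqref{id3}:
\begin{align*}
\Delta^k_{s,t}={}&-\bX^{k-1}_{s,t}\otimes V_t+\int_s^t\Delta^{k-1}_{s,r}\otimes d\hX_r+\int_s^t\Delta^{k-2}_{s,r}\otimes\Theta(\hX_r)\,dr+\int_s^t\bX^{k-1}_{s,r}\otimes dD_r\\
&+\int_s^t\bX^{k-2}_{s,r}\otimes\big(\Theta(X_r)-\Theta(\hX_r)\big)dr+\int_s^t\bX^{k-2}_{s,r}\otimes(Q\Gamma G^*)_r\,dr .
\end{align*}
The third term vanishes if $k=2$. Multiply by $w_s$, and use induction together with \eqref{La}, \eqref{Lb} and \eqref{dD}. Up to constants, the six terms are bounded by
\[
ab^{k-1},\qquad ab^{k-1},\qquad hab^{k-3},\qquad ab^k,\qquad hab^{k-2},\qquad ab^{k-1}.
\]
This bounds $\Delta^k$. The bound for $\bD^k$ follows from \eqref{dec}.
\end{proof}

Put $\Lambda(h)=\log(eT'/h)$ and $\phi(h)=\sqrt{h\Lambda(h)}$. The function $\phi$ is increasing on $(0,T']$, and $\phi(m)$ is comparable to $\eta$.

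\begin{lemma}\label{lem:mod}
For each $k\ge1$, simultaneously for all $0\le s<t\le T'$ and with $h=t-s$,
\begin{align}
|\bX^k_{s,t}|+|\hbX^k_{s,t}|&\le\Xi\,\phi(h)^k,\label{M1}\\
|\bD^k_{s,t}|&\le\Xi\,\eps\sqrt{\Lambda(h)}\,\phi(h)^{\max(k-1,1)},\label{M2}\\
|\Delta^k_{s,t}|&\le\Xi\,\phi(m\wedge h)\,\phi(h)^{k-1}.\label{M3}
\end{align}
\end{lemma}

\begin{proof}
We first remove the weight. Fix $q$ and take $K=2qT'$. Since $D_0=0$, estimate \eqref{Lc} with $s=0$ gives $\|D_t\|_{2q}\le c_q\eps$, so $\|1/w_t\|_{2q}\le c_q$. A second use of \eqref{Lc} gives $\|D_{s,t}\|_q\le c_q\eps\sqrt h$. By Kolmogorov's criterion, $\sup_s1/w_s\le\Xi$.

Next let $[s,t]$ be one of the $2^j$ dyadic intervals of length $h=2^{-j}T'$. Let $Z$ be any of
\[
\frac{|\bX^k_{s,t}|}{\phi(h)^k},\qquad\frac{|\hbX^k_{s,t}|}{\phi(h)^k},\qquad\frac{w_s|\bD^k_{s,t}|}{\eps\sqrt{\Lambda(h)}\,\phi(h)^{\max(k-1,1)}} .
\]
Fix $q_0\ge2$ and apply Lemma \ref{lem:Lq} with $q=q_0+j$. We have $qh\le(q_0+1)T'$ and $q\le c(q_0)\Lambda(h)$. Hence $\|Z\|_q\le c_2$, where $c_2$ depends on $q_0$ but not on the interval. For $y\ge4$, the probability that $Z>c_2y$ on some dyadic interval is at most $\sum_j2^jy^{-q_0-j}\le2y^{-q_0}$. As $q_0$ is arbitrary, \eqref{M1} and \eqref{M2} hold on dyadic intervals.

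By continuity it remains to treat intervals with dyadic endpoints. Split such an interval into consecutive dyadic intervals of lengths $h_i\le h$, with at most two of each length. For $l\ge1$,
\[
\sum_i\phi(h_i)\le c\phi(h),\qquad\sum_i\sqrt{\Lambda(h_i)}\,\phi(h_i)^l\le c\sqrt{\Lambda(h)}\,\phi(h)^l .
\]
Chen's relation bounds the left side of \eqref{M1} by $\Xi(\sum_i\phi(h_i))^k$, which proves \eqref{M1}. Then \eqref{M2} follows from \eqref{tel}. Finally, \eqref{M3} follows from \eqref{M1} when $h\le m$. When $h>m$ it follows from \eqref{dec}, because $\sup|V|\le\Xi\phi(m)$ and $\eps\sqrt{\Lambda(h)}\le\phi(m)$.
\end{proof}

We now describe the shapes which the error takes on time scale $m$ and space scale $\eta$. Fix $k$ and $L\ge1$, and set
\begin{align*}
\Pi_s&=\Big(\eta^{-1}V_s,\ \big(\eta^{-k}\Delta^k_{s,s+m\tau}\big)_{0\le\tau\le L}\Big),\\
\pi(x,\gamma,u)&=\Big(G(x)z^{x,\gamma}_u,\ \big(\Delta^k_{u,u+\tau}(x,\gamma)\big)_{0\le\tau\le L}\Big).
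\end{align*}
We compare these in the supremum norm.

\begin{lemma}\label{lem:local}
In probability, as $m\to0$,
\begin{equation}\label{up}
\sup_{s\le T}\ \inf_{\gamma\in\cK,\,u\ge0}|\Pi_s-\pi(\hX_s,\gamma,u)|\to0 .
\end{equation}
Moreover, for each $\gamma\in\cK$, each $u\ge0$ and each interval $I\subset[0,T]$ of positive length,
\begin{equation}\label{low}
\inf_{s\in I}|\Pi_s-\pi(\hX_s,\gamma,u)|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $R\ge L+1$. For $t_j=jm\le T$, put $x_j=\hX_{t_j}$ and $W^{(j)}_u=\eta^{-1}W_{t_j,t_j+mu}$ for $u\le R$. Let $\delta_j(\gamma)$ be the uniform distance, over subintervals of $[0,R]$, between the first two Stratonovich iterated integrals of $W^{(j)}$ and those of $\gamma$.

\emph{The noise.} Each $W^{(j)}$ is a standard Brownian motion divided by $\sqrt{\log(1/m)}$. Let $\delta>0$ and $\gamma\in\cK$. By \eqref{ldp} there is $\theta>0$ such that, for small $m$,
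\[
\PP\Big(\inf_{\gamma'\in\cK}\delta_j(\gamma')\ge\delta\Big)\le m^{1+\theta},\qquad\PP\big(\delta_j(\gamma)<\delta\big)\ge m^{1-\theta}.
\]
There are $O(1/m)$ windows $[t_j,t_j+mR]$. The interval $I$ contains at least $1/(cm)$ disjoint ones, on which the $W^{(j)}$ are independent. Hence, in probability,
\begin{equation}\label{levy}
\max_j\inf_{\gamma'\in\cK}\delta_j(\gamma')\to0,\qquad\min_{t_j\in I}\delta_j(\gamma)\to0 .
\end{equation}
Consider any random collection of pairs $(j,\gamma)$, with $\gamma\in\cK$, on which $\delta_j(\gamma)\to0$ uniformly in probability. Below, $o(1)$ denotes a term which tends to zero in probability for fixed $R$, uniformly over the collection and over times in $[0,R]$.

\emph{The particle.} Define $\varrho^j$ by
\begin{equation}\label{freeze}
P_{t_j+mu}=e^{-uM(x_j)}P_{t_j}+\eta\,z_u^{x_j,W^{(j)}}+\varrho^j_u .
\end{equation}
Then $\varrho^j_0=0$ and
\[
d\varrho^j=-M(x_j)\varrho^jdu+\big(M(x_j)-M(X)\big)P\,du+mF\,du+\big(\sigma(X)-\sigma(x_j)\big)dW_{t_j+mu}.
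\]
On the window, $P$ and $X-x_j=D-V+(\hX-x_j)$ are $O(\eps)$ in every $L^q$. Therefore
\begin{equation}\label{rho}
\Big\|\sup_{u\le R}|\varrho^j_u|\Big\|_q\le c_{R,q}\,m .
\end{equation}
Taking $q>2$ and summing over $j$ shows that $\eta^{-1}\varrho^j=o(1)$. The map $\gamma\mapsto z^{x,\gamma}$ is Lipschitz for the supremum norm, uniformly in $x$. Since $P_0=0$, we get
\[
|\eta^{-1}P_{t_j+mu}-z_u^{x_j,\gamma}|\le\Xi e^{-\lambda u}1_{j>0}+o(1).
\]
Both terms on the left are bounded by $\Xi$, the second by Cauchy--Schwarz, and $\Xi$ does not depend on $R$. Also $X_{t_j+mu}-x_j=o(1)$ by Lemma \ref{lem:mod}. So a bound of the same form holds for $\eta^{-1}V-G(x_j)z^{x_j,\gamma}$. It also holds for the difference of the derivatives of $u\mapsto\eta^{-1}X_{t_j+mu}$ and $\xi^{x_j,\gamma}$, and hence for the difference of their $k$-th iterated integrals over $[u,u+\tau]$, $\tau\le L$.

\emph{The limit.} We estimate suprema over a window in $L^q$. By \eqref{lim1}, the difference $\hX_{t_j,t}-\Sigma(x_j)W_{t_j,t}$ is $O(m)$. By \eqref{limk}, the difference
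\[
\hbX^2_{t_j,t}-\Sigma(x_j)^{\otimes2}\int_{t_j}^tW_{t_j,r}\otimes\circ\,dW_r
\]
is the sum of a term which is $O(m^{3/2})$ and a term bounded deterministically by $cRm$. Take $q>2$, sum over $j$ for the random terms, and note that $m=o(\eta^2)$. With Chen's relation this gives
\[
\eta^{-i}\hbX^i_{t_j+mu,t_j+mv}=S^i(\Sigma(x_j)\gamma)_{u,v}+o(1)
\]
for $i=1,2$. By \eqref{M1} and Cauchy--Schwarz, both functionals satisfy H\"older bounds of exponent $2/5$ at every level, with tight constants. By (A1) in the appendix, the relation extends to $i=k$.

\emph{Conclusion.} The function $\pi$ is Lipschitz in $x$, uniformly over $\gamma\in\cK$ and $u\le R-L$. So for $s=t_j+mu$ with $u\le R-L$,
\[
|\Pi_s-\pi(\hX_s,\gamma,u)|\le\Xi e^{-\lambda u}1_{j>0}+o(1),
\]
with $\Xi$ independent of $R$. Every $s\le T$ has such a representation with either $j=0$ or $u\ge R-L-1$. Use the first half of \eqref{levy}, and let $m\to0$ and then $R\to\infty$. This proves \eqref{up}.

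For \eqref{low}, delay $\gamma$ by a time $u_0\ge1$ and replace $u$ by $u+u_0$. This leaves $\pi$ unchanged. Take $R=u+u_0+L$, apply the second half of \eqref{levy} to the left half of $I$, and let $m\to0$ and then $u_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
Let $\alpha\ge\alpha_k$. The left side in (i) is
\[
N_m=\sup_{s,\tau}\tau^{-k\alpha}\eta^{-k}|\Delta^k_{s,s+m\tau}|.
\]
By \eqref{M3}, the expression under the supremum is at most
\[
\Xi\,\tau^{k(1/2-\alpha)}\log^{k/2}(e/\tau)\quad(\tau\le1),\qquad\Xi\,\tau^{-k(\alpha-\alpha_k)}\quad(\tau\ge1).
\]
So $N_m\le\Xi$. Let $N$ be the right side in (i). Fix $t<T$, $\gamma$, $u$ and $\tau$. Apply \eqref{low} with $L\ge\tau$, and let $I$ shrink to $t$. By continuity in $x$,
\[
\big(\tau^{-k\alpha}|\Delta^k_{u,u+\tau}(\hX_t,\gamma)|-N_m\big)^+\to0\quad\text{in probability}.
\]
The supremum defining $N$ may be taken over a fixed countable set of $(t,\gamma,u,\tau)$. Since $N_m$ is tight, it follows that $N<\infty$ almost surely and that $(N-N_m)^+\to0$ in probability. This proves (iii) and half of (i).

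If $\alpha>\alpha_k$, the values $\tau\notin[1/L,L]$ contribute at most $\Xi L^{-\theta}$ for some $\theta>0$. The remaining values contribute at most $N+o(1)$ by \eqref{up}. This proves (i).

In case (ii), Lemma \ref{lem:mod} gives $[\bD^k]_{k\alpha}\le\Xi\eps$, $[\bX^{k-1}]_{k\alpha}+[\hbX^{k-1}]_{k\alpha}\le\Xi$, and $[\Delta^{k-1}]_{k\alpha}\to0$ in probability. By \eqref{dec}, the quantity $\eta^{-1}[\Delta^k]_{k\alpha}$ is therefore bounded by $\Xi$, and it equals
\[
\sup_{s<t}\frac{|\eta^{-1}V_s\otimes\hbX^{k-1}_{s,t}-\hbX^{k-1}_{s,t}\otimes\eta^{-1}V_t|}{(t-s)^{k\alpha}}+o(1).
\]
Put $C_u=C-e^{-uM}Ce^{-uM^*}$, the covariance of $z_u^{x,W}$. The set $\{Gz^{x,\gamma}_u:\gamma\in\cK\}$ is the ellipsoid $\{GC_u^{1/2}y:|y|^2\le2\}$. These ellipsoids increase with $u$, and their union is dense in $\cE(x)$. So \eqref{up} gives the upper bound in (ii). For the lower bound, apply \eqref{low} on small intervals near two fixed times $s<t$, and take a countable supremum as before.

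Finally let $\Sigma(x_0)y\ne0$ for a unit vector $y$, and take $\gamma_u=(u\wedge1)y$. For small $\tau$,
\[
S^k(\Sigma(x_0)\gamma)_{0,\tau}=(\tau\Sigma(x_0)y)^{\otimes k}/k!,\qquad S^k(\xi^{x_0,\gamma})_{0,\tau}=O(\tau^{2k}).
\]
Hence $N>0$. The same $\gamma$ shows that $\cE(x)\ne\{0\}$ near $x_0$. The path $\hX$ is not constant on any interval $[0,t]$, and the symmetric part of $\hbX^{k-1}_{0,t}$ is $\hX_{0,t}^{\otimes(k-1)}/(k-1)!$. So the limit in (ii) is positive too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{M3},
\begin{equation}\label{high}
[\Delta^k]_{k\alpha}\le\Xi\,m^{\min(1/2,\,k(1/2-\alpha))}\log^{k/2}(1/m).
\end{equation}
For $k\ge2$ and $0<\alpha<1/2$, the exponent exceeds $1/2-\alpha$. So \eqref{main1} follows from Theorem \ref{thm:levels}(i) with $k=1$, once the constant is computed.

We have $\xi^{x,\gamma}-\Sigma\gamma=-Gz^{x,\gamma}$, which is linear in $\dot\gamma\in L^2$. The supremum of $|Gz^{x,\gamma}_{u,u+\tau}|^2$ over $\cK$ is thus twice the largest eigenvalue of the covariance of $Gz^{x,W}_{u,u+\tau}$. That covariance is
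\[
G\big((e^{-\tau M}-I)C_u(e^{-\tau M}-I)^*+C_\tau\big)G^* .
\]
As $u\to\infty$ it increases to $G(2C-e^{-\tau M}C-Ce^{-\tau M^*})G^*$. This proves \eqref{main1}.

We turn to \eqref{main2}. Since $[\Delta^k]_{(p/k)\text{-}\mathrm{var}}\le T^{k/p}[\Delta^k]_{k/p}$, the levels $k\ge2$ are negligible by \eqref{high}. By \eqref{M2}, $[D]_{\pvar}\le\Xi\eps$ is negligible as well. With $f=V/\eps$, it remains to show that $m[f]^p_{\pvar}$ is bounded by $\Xi$ and converges to $\int_0^Tv_p(\hX_t)\,dt$.

For an integer $R\ge1$, put $I_j=[jRm,(j+1)Rm]$ and $J=\lfloor T/(Rm)\rfloor$. Then
\begin{equation}\label{blocks}
\sum_{j<J}[f]^p_{\pvar;I_j}\le[f]^p_{\pvar}\le\sum_{j\le J}\Big([f]^p_{\pvar;I_j}+2^p\sup_{I_j}|f|^p\Big).
\end{equation}
Indeed, among the intervals of a partition which are not contained in a block, at most one starts and at most one ends in each half-open block.

We have $\|f_t\|_q\le c_q$. Since $V=D+\hX-X$, we also have $\|f_{s,t}\|_q\le c_q\sqrt{(t-s)/m}$. Measure time in units of $m$, and fix $\beta\in(1/p,1/2)$. By Kolmogorov's criterion, the supremum and the $\beta$-H\"older norm of $f$ on a unit interval have bounded moments of all orders. So \eqref{blocks} with $R=1$ gives $m[f]^p_{\pvar}\le\Xi$. Moreover $\E\sup_{I_j}|f|^{2p}\le cR$, whence
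\begin{equation}\label{b1}
\limsup_{m\to0}\ \E\Big|m[f]^p_{\pvar}-m\sum_{j<J}[f]^p_{\pvar;I_j}\Big|\le cR^{-1/2}.
\end{equation}

Let $x_j$ now denote $\hX_{jRm}$. Let $f^j$ be $G(x_j)$ times the frozen momentum $z$ at $x_j$, driven by the standard Brownian motion $u\mapsto\eps^{-1}W_{jRm,jRm+mu}$. By \eqref{freeze} and \eqref{rho}, for $u\le R$,
\[
f_{jRm+mu}=f^j_u+G(x_j)e^{-uM(x_j)}Y_{jRm}+\text{remainder}.
\]
For fixed $R$ and in every $L^q$, the remainder has supremum norm $O(\eps)$ and $\beta$-H\"older norm $O(1)$. By interpolation its $p$-variation tends to zero in $L^p$, uniformly in $j$. The middle term has total variation at most $c|Y_{jRm}|$, with $c$ independent of $R$. Minkowski's inequality gives
\begin{equation}\label{b2}
\limsup_{m\to0}\Big\|\Big(m\sum_{j<J}[f]^p_{\pvar;I_j}\Big)^{1/p}-\Big(m\sum_{j<J}[f^j]^p_{\pvar;[0,R]}\Big)^{1/p}\Big\|_p\le cR^{-1/p}.
\end{equation}

Put $v_{p,R}(x)=R^{-1}\E[G(x)z^{x,W}]^p_{\pvar;[0,R]}$, which is continuous in $x$. Given the past at time $jRm$, the variable $[f^j]^p_{\pvar;[0,R]}$ has mean $Rv_{p,R}(x_j)$ and variance at most $c_R$. Orthogonality of martingale differences and convergence of Riemann sums give
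\begin{equation}\label{b3}
m\sum_{j<J}[f^j]^p_{\pvar;[0,R]}\to\int_0^Tv_{p,R}(\hX_t)\,dt\quad\text{in probability}.
\end{equation}

Replacing $z^{x,W}$ by the stationary Ornstein--Uhlenbeck process changes $v_{p,R}^{1/p}$ by at most $cR^{-1/p}$, by the same bound on total variation. For the stationary process, the expected $p$-th power of the $p$-variation is superadditive in $R$. By the analogue of \eqref{blocks}, it is at most $cR$ for $R\ge1$. Fekete's lemma now shows that $v_{p,R}\to v_p$ pointwise and boundedly, and that $v_p(x)>0$ whenever $\Sigma(x)\ne0$. Letting $R\to\infty$ in \eqref{b1}--\eqref{b3} completes the proof.
\end{proof}

\section{Applications and remarks}

\begin{remark}[Driven equations]
Let $dZ=U(Z)\,dX$, where $U$ has a locally Lipschitz derivative. The pair $(X,Z)$ solves a system of the form \eqref{sys}, with $(Q,UQ)$ in place of $Q$. Suppose that its limit $(\hX,\widehat Z)$ does not explode on $[0,T]$. Applying \eqref{M2} and Lemma \ref{lem:local} to the enlarged system gives
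\[
\frac{\sup_{t\le T}|Z_t-\widehat Z_t|}{\sqrt{2m\log(1/m)}}\to\sup_{t\le T}\big|U(\widehat Z_t)\,(GC^{1/2})(\hX_t)\big|_{\mathrm{op}}\quad\text{in probability}.
\]
Continuity of the solution map in a level-two metric only yields rates below $1/6$ in $m$. The case $U=I$ is the exact uniform error in the Smoluchowski--Kramers approximation.
\end{remark}

\begin{remark}[The endpoint]
Let $\Sigma(x_0)\ne0$, and let $\omega$ be positive and increasing on $(0,T]$. For each $k$, the quantity $\sup_{s<t}|\Delta^k_{s,t}|/\omega(t-s)^k$ tends to zero in probability if and only if $\omega(h)/\sqrt{h\log(1/h)}\to\infty$ as $h\to0$. Sufficiency follows from \eqref{M3}. For necessity, use \eqref{low} near time $0$, with the $\gamma$ and $\tau$ chosen at the end of the proof of Theorem \ref{thm:levels}.
\end{remark}

We next show that the matrix $H$ cannot be dropped from (H$'$). In the example below, a helical magnetic field stabilises an unstable direction. A fast particle feels only the average of the field, which is zero.

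\begin{proposition}\label{prop:counter}
In dimension $3$, let $Q=\sigma=I$, $F=0$, $x_0=0$ and
\[
M(x)=\begin{pmatrix}-1&2\cos x^1&2\sin x^1\\-2\cos x^1&3&0\\-2\sin x^1&0&3\end{pmatrix}.
\]
Every $M(x)$ has eigenvalues $1,1,3$, so \textup{(H)} holds. Nevertheless,
\[
\liminf_{m\to0}m\log\E|X_T|^q\ge qT-49 .
\]
In particular $\E|X_T-\hX_T|^q\to\infty$ when $qT>49$.
\end{proposition}

\begin{proof}
A rotation of the last two coordinates conjugates $M(x)$ to $M(0)$, which gives the eigenvalues. The complex process $Z=P^2+iP^3+2ie^{iX^1}$ satisfies
\begin{align*}
dZ&=-\frac3m\big(Z-2ie^{iX^1}\big)dt+dW^2+i\,dW^3,\qquad Z_0=2i,\\
dP^1&=\frac1m\big(P^1-2\operatorname{Re}(e^{-iX^1}Z)\big)dt+dW^1 .
\end{align*}
Thus $|Z_t|\le2+|O_t|$, where $O_t=\int_0^te^{-3(t-s)/m}(dW^2_s+i\,dW^3_s)$. The event $\{\sup_{t\le T}|O_t|\le1\}$ is independent of $W^1$, and its probability tends to one by Lemma \ref{lem:mom}. On this event,
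\[
\Big|e^{-t/m}P^1_t-\int_0^te^{-s/m}dW^1_s\Big|\le6 .
\]
Integrating $P^1/m$ gives
\[
X^1_T\ge(e^{T/m}-1)(N-6),\qquad N=\int_0^T\frac{e^{(T-s)/m}-1}{e^{T/m}-1}\,dW^1_s .
\]
The variable $N$ is centred Gaussian with variance asymptotic to $m/2$. So $\PP(N\ge7)=e^{-(49+o(1))/m}$, and the lower bound follows. The coefficients of \eqref{lim1} are bounded, so $\hX_T$ has all moments.
\end{proof}

We finish with fields that grow as the mass decreases. Let $Q=M=A-B_m$ be constant in space, with $A$ fixed and positive definite and $B_m$ antisymmetric. Let $\sigma=I$, $F=0$ and $x_0=0$. Now $\hbX$ depends on $m$, and $\rho_\alpha(\bX,\hbX)$ is the distance from the renormalised lift of $X$ to the Stratonovich lift of $W$. For $\alpha\in(1/3,1/2)$, it is shown in \cite{BCF} that this distance tends to zero if $|B_m|=O(m^{-\theta})$ for some $\theta<1-2\alpha$. The exact threshold is as follows.

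\begin{proposition}\label{prop:strong}
Let $\alpha\in(1/3,1/2)$. Then $\rho_\alpha(\bX,\hbX)\to0$ in probability if and only if
\[
|B_m|\,m^{1-2\alpha}\log(1/m)\to0 ,
\]
and in that case the convergence holds in every $L^q$, $q<\infty$.
\end{proposition}

\begin{proof}
Put $\mu=|M|_{\mathrm{op}}$, $\ell=\log(1/m)$ and $h=t-s$. Let $\lambda$ and $\bar\lambda$ be the smallest and largest eigenvalues of $A$. Then $\mu\ge\lambda$ and
\[
e^{-\bar\lambda u}|y|\le|e^{-uM}y|\le e^{-\lambda u}|y|,
\]
and the same holds for $M^*$. All bounds below are uniform in $B_m$. This includes Lemma \ref{lem:mom}, with $H=I/(2\lambda)$. We have $X=W-P$, $V=P$, $D=0$ and, by \eqref{id3},
\begin{equation}\label{strong}
\bD^2_{s,t}=M\int_s^t\Gamma_r\,dr-\int_s^tP_r\otimes dW_r .
\end{equation}

\emph{Sufficiency.} We have $|\E Y_r\otimes Y_{r'}|\le ce^{-\lambda|r-r'|/m}$ and $|\E\Gamma_r|\le ce^{-2\lambda r/m}$. As in \cite{FGL,BCF}, Wick's formula then gives $\|\int_s^t\Gamma_r\,dr\|_2\le c\sqrt{mh}$. Hence $\|\bD^2_{s,t}\|_2\le c\mu\sqrt{mh}$. Next,
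\[
\|X_{s,t}\|_4\le c\min(\mu h/\eps,\ \sqrt h+\eps)\le c\sqrt{\mu h}.
\]
Using $\mu h/\eps$ for the boundary term in \eqref{id3}, we get $\|\bX^2_{s,t}\|_2\le c\mu h$. Clearly $\|\hbX^2_{s,t}\|_2\le c\mu h$ as well.

The variables at level $k$ lie in the sum of the Wiener chaoses of order at most $k$, where $\|\cdot\|_q\le cq^{k/2}\|\cdot\|_2$. So after dividing level $k$ by $\mu^{k/2}$, the bounds \eqref{La} and the bounds on $\bD^k$ in Lemma \ref{lem:Lq} hold for $k=1,2$, with $w_s=1$. The proof of Lemma \ref{lem:mod} gives $|\Delta^k_{s,t}|\le\Xi\mu^{k/2}\phi(m\wedge h)\phi(h)^{k-1}$. Therefore
\[
[\Delta^k]_{k\alpha}\le\Xi\,(\mu m^{1-2\alpha}\ell)^{k/2},\qquad k=1,2 .
\]

\emph{Necessity.} Suppose that $\mu m^{1-2\alpha}\ell$ stays away from zero along a sequence $m\to0$. Then $\mu\to\infty$ along it. Choose a unit vector $\nu$ such that $|My|\ge\mu|\langle\nu,y\rangle|$ for all $y$. Given the past at time $(j-1)m$, the variable $\langle\nu,Y_{jm}\rangle$ is Gaussian with variance at least $e^{-2\bar\lambda}$. For small $m$, its modulus therefore exceeds $\frac12e^{-\bar\lambda}\sqrt\ell$ with conditional probability at least $\sqrt m$. Let $s$ be the first multiple of $m$ at which this happens. Then $\PP(s+m\le T)\to1$.

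By the strong Markov property, $Y_{s+mu}=e^{-uM}Y_s+O_u$ with $\E|O_u|^2\le c$. Since $M$ commutes with $e^{-uM}$, we have $|Me^{-uM}Y_s|\ge\frac12e^{-2\bar\lambda}\mu\sqrt\ell$ for $u\le1$. So, with probability tending to one,
\[
\operatorname{tr}\Big(M\int_s^{s+m}\Gamma_r\,dr\,M^*\Big)=\int_s^{s+m}|MY_r|^2dr-m\operatorname{tr}(MCM^*)\ge\mu^2m\ell/c .
\]
Thus the first term in \eqref{strong}, with $t=s+m$, has norm at least $\mu m\ell/c$. By Lemma \ref{lem:mom} and It\^o's isometry, the other terms which \eqref{dec} and \eqref{strong} contribute to $\Delta^2_{s,s+m}$ are $O(m\ell)$ in probability. As $\mu\to\infty$, we conclude that $[\Delta^2]_{2\alpha}\ge\mu m^{1-2\alpha}\ell/c$ with probability tending to one.
\end{proof}

\section{Appendix: tools from rough path theory and stochastic analysis}

A family $\bX_{s,t}=(1,\bX^1_{s,t},\bX^2_{s,t},\dots)$ in the tensor algebra is \emph{multiplicative} if it satisfies Chen's relation $\bX_{s,t}=\bX_{s,u}\otimes\bX_{u,t}$ for $s\le u\le t$. The iterated integrals of a path of bounded variation are multiplicative. So is $\hbX$, because \eqref{limk} is the linear equation $d\hbX_{s,t}=\hbX_{s,t}\otimes(d\hX_t+\Theta(\hX_t)\,dt)$. We use its continuous version $\hbX_{0,s}^{-1}\otimes\hbX_{0,t}$. By \eqref{M1} and the uniqueness in Lyons' extension theorem \cite{FV}, it is the full signature of the rough path $(\hbX^1,\hbX^2)$. Since $\Theta+\Theta^*=\Sigma\Sigma^*$, It\^o's formula shows that the symmetric part of $\hbX^k_{s,t}$ is $\hX_{s,t}^{\otimes k}/k!$. We used three further standard facts.

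\medskip
\noindent\textbf{(A1) Higher levels.} Fix $\beta>1/3$, $k$, $K$ and $R$. Consider multiplicative functionals on $[0,R]$ with $|\bX^i_{u,v}|\le K|v-u|^{i\beta}$ for $i\le k$. On this class, level $k$ is a uniformly continuous function of the first two levels, for the supremum norms. Indeed, let $k\ge3$ and cut $[u,v]$ into $N$ equal pieces. By Chen's relation, $\bX^k_{u,v}$ is a polynomial in the lower levels over the pieces, up to an error of at most $KR^{k\beta}N^{1-k\beta}$. Now use induction on $k$.

\medskip
\noindent\textbf{(A2) Large deviations.} As $\ell\to\infty$, the level-two Stratonovich lift of $\ell^{-1/2}W$ on $[0,R]$ satisfies a large deviation principle with speed $\ell$. This holds in rough path topology, and hence for the uniform distance $d$; see \cite{LQZ} and \cite[Ch.~13]{FV}. The rate function has compact level sets. It equals $\frac12\int_0^R|\dot\gamma|^2$ at the canonical lift of a Cameron--Martin path $\gamma$, and is infinite elsewhere.

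Identify paths with their lifts, and let $\delta>0$ and $\gamma\in\cK$. By compactness of the level sets, the infimum of the rate function over the closed set $\{d(\cdot,\cK)\ge\delta\}$ exceeds $1$. Its infimum over the open ball $\{d(\cdot,\gamma)<\delta\}$ is less than $1$, because this ball contains $r\gamma$ for some $r\in(0,1)$. So there is $\theta>0$ such that, for large $\ell$,
\begin{equation}\label{ldp}
\PP\big(d(\ell^{-1/2}W,\cK)\ge\delta\big)\le e^{-(1+\theta)\ell},\qquad\PP\big(d(\ell^{-1/2}W,\gamma)<\delta\big)\ge e^{-(1-\theta)\ell}.
\end{equation}

\medskip
\noindent\textbf{(A3) Martingale moments.} For continuous martingales, the constant in the upper Burkholder--Davis--Gundy inequality is $O(\sqrt q)$; see \cite{CK}. With Minkowski's inequality this gives, for progressively measurable $\varphi$ and $q\ge2$,
\begin{equation}\label{bdg}
\Big\|\sup_{s\le r\le t}\Big|\int_s^r\varphi\,dW\Big|\Big\|_q\le c\sqrt q\,\Big(\int_s^t\|\varphi_r\|_q^2\,dr\Big)^{1/2},
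\end{equation}
where $c$ depends only on the dimensions.

\end{document}
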